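\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bd}{\mathrm{bd}}

\title{Finding large patterns in permutations by greedy peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permutation Pattern Matching asks whether a permutation of length $n$ has a subsequence ordered like a given pattern of length $k$. Kozma (2019) solved it in time $n^{0.44k+o(k)}$ by a three-stage construction. The later, faster algorithms depend on theorems about the pathwidth of sparse graphs.

We give a short, self-contained proof of Kozma's theorem, with $0.385$ in place of $0.44$. We cut the pattern into horizontal bands and order them by one greedy rule, whose analysis is an averaging step and a telescoping product. Applied to binary digits, the same rule also yields the $n^{k/4+o(k)}$ bound of Berendsohn, Kozma, and Marx. Neither proof uses an outside result.
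\end{abstract}

\section{Introduction}\label{sec:intro}

Write $[n]$ for $\{1,\dots,n\}$. An \emph{occurrence} of a permutation $\pi$ of $[k]$ in a permutation $t$ of $[n]$ is an increasing map $f:[k]\to[n]$ for which $t(f(1)),\dots,t(f(k))$ are in the same relative order as $\pi(1),\dots,\pi(k)$. If there is one, then $t$ \emph{contains} $\pi$. For instance, $(3,6,1,5,2,7,4)$ contains $(2,1,3)$, as the entries $3,1,5$ show, but it does not contain $(4,3,2,1)$.

In \emph{Permutation Pattern Matching} (PPM) we must decide whether the \emph{text} $t$ contains the \emph{pattern} $\pi$. The problem is NP-complete~\cite{BBL}. Albert, Aldred, Atkinson, and Holton~\cite{AAAH} solved it in time $n^{2k/3+o(k)}$, and Ahal and Rabinovich~\cite{AR} in time $n^{0.47k+o(k)}$. Both algorithms embed the pattern gradually and remember only the \emph{boundary}, that is, the embedded entries whose neighbors by index or value are not all embedded yet. The difficulty is to find an order of embedding that keeps the boundary small at all times.

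Kozma~\cite[Theorem~1]{Kozma} reached $n^{0.44k+o(k)}$ with an order built in three stages. He cuts the pattern into bands of consecutive values and embeds a well-chosen half of them. Next he embeds the remaining entries of even or of odd index, according to a count made after the first stage. A sweep by value finishes the job. Each stage has its own internal order and its own analysis.

Later proofs use general graph theory. Berendsohn, Kozma, and Marx~\cite{BKM} treat PPM as a constraint satisfaction problem on a graph of maximum degree four. Such a graph has pathwidth at most $k/3+o(k)$~\cite{FGSS}, a result that rests on the pathwidth bound for cubic graphs~\cite{FH} and, through it, on the bisection theorem of Monien and Preis~\cite{MP}. Adding a bucketing technique from~\cite{CKS}, they obtain time $n^{k/4+o(k)}$. Gaspers~\cite{Gaspers} recently improved the width bounds using correlated Gaussian labels, and lowered $1/4$ to $253/1215<0.2083$. One can also combine the formulation of~\cite{BKM} with the elementary treewidth bound $m/5+O(1)$ for graphs with $m$ edges~\cite{KMRR,SS}, which gives $n^{0.4k+O(1)}$. That route needs rules for eliminating vertices of low degree, and an amortized analysis of how the degrees change as vertices are deleted.

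We show that ordering the bands greedily is enough.

\begin{theorem}\label{thm:main}
Algorithm~P solves PPM deterministically in time $n^{0.385k+O(\sqrt{k})}$, and hence in time $n^{0.44k+o(k)}$.
\end{theorem}

The order is built backwards. Start with the whole pattern, and repeatedly peel off the band that breaks the fewest intact neighborhoods. Nearly every neighborhood meets at most three bands, so when a fraction $x$ of the bands is left, at least about $x^3k$ neighborhoods are still intact. The boundary therefore has size at most about $(x-x^3)k<0.385k$. The proof needs no stages, graph reductions, tree decompositions, or concentration bounds.

The dynamic program we use is that of~\cite{AAAH,AR}. The bands, and the observation that a neighborhood meets only three of them, come from Kozma's first stage, which obtains the estimate above for $x=1/2$. The averaging step is the classical one of Katona, Nemetz, and Simonovits~\cite{KNS}, also familiar from greedy algorithms for dense subgraphs~\cite{AITT}. Our contribution is to use this step to get the estimate for \emph{every} $x$ along a single nested sequence of sets. This makes the rest of Kozma's construction unnecessary.

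The same peeling lemma reproves the stronger bound of~\cite{BKM}, without the width theorems behind it.

\begin{theorem}\label{thm:quarter}
Algorithm~D solves PPM deterministically in time $n^{k/4+o(k)}$.
\end{theorem}

Here we store single binary digits of positions. Pairs then take the place of neighborhoods, and $x-x^3$ becomes $x-x^2\le 1/4$. Turning a comparison into an equality of binary prefixes is a standard device, used for example for database joins~\cite{ACKO,TGR}. It plays the role of the bucketing in~\cite{CKS,BKM}.

\paragraph*{Further related work.}
For short patterns, the $2^{O(k^2\log k)}\cdot n$ algorithm of Guillemot and Marx~\cite{GM} is faster than those above. Kozma's paper also gives a separate polynomial-space algorithm with running time $n^{k/2+o(k)}$ or $O(1.6181^n)$, and Gawrychowski and Rzepecki~\cite{GR} improved the latter bound to $O(1.415^n)$. We do not revisit that result. Like the algorithm behind the $n^{0.44k+o(k)}$ bound, ours use exponential space.

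\paragraph*{Structure of the paper.}
After the definitions in \S\,\ref{sec:prel}, we prove Theorem~\ref{thm:main} in \S\,\ref{sec:dp} and \S\,\ref{sec:peel}. The extension to Theorem~\ref{thm:quarter} follows in \S\,\ref{sec:digits}, and \S\,\ref{sec:concl} contains some remarks.

\section{Preliminaries}\label{sec:prel}

We assume $n\ge k\ge 2$. We call each $i\in[k]$ a \emph{point} of the pattern, and $\pi(i)$ its \emph{value}. By transitivity, a map $f:[k]\to[n]$ is an occurrence exactly when it satisfies the constraints
\begin{align}
f(i)&<f(i') &&\text{whenever } i'=i+1, \label{eq:index}\\
t(f(i))&<t(f(i')) &&\text{whenever } \pi(i')=\pi(i)+1. \label{eq:value}
\end{align}
Two points that share a constraint are \emph{neighbors}. The \emph{neighborhood} $N[i]$ consists of $i$ and its neighbors. For $A\subseteq[k]$, a map $A\to[n]$ is \emph{valid} if it satisfies all constraints between points of $A$. The \emph{boundary} of $A$ is $\bd(A)=\{i\in A : N[i]\not\subseteq A\}$.

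Let $s=\lceil\sqrt{k}\,\rceil$, so that $k\le s^2\le k+2s$. Partition the points into the $s$ \emph{bands}
\[
\{i : (a-1)s<\pi(i)\le as\},\qquad a=1,\dots,s.
\]
Each band has at most $s$ points, and we allow empty bands. The points of smallest and largest value in a band are \emph{outer}, and the others are \emph{inner}. There are at most $2s$ outer points. A \emph{band order} is a listing $B_1,\dots,B_s$ of the bands, not necessarily by value. Given one, we write $A_j=B_1\cup\dots\cup B_j$ for $0\le j\le s$.

\section{Algorithms for pattern matching}\label{sec:algo}

\subsection{Dynamic programming over bands}\label{sec:dp}

\begin{lemma}\label{lem:dp}
Given a band order with $|\bd(A_j)|\le b$ for all $j$, we can solve PPM in time $n^{b+s+O(1)}$.
\end{lemma}

\begin{proof}
Let $T_j$ be the set of restrictions to $\bd(A_j)$ of the valid maps $A_j\to[n]$, so $|T_j|\le n^b$. The set $T_0$ consists of the empty map, and $t$ contains $\pi$ if and only if $T_s\ne\emptyset$.

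A map on $A_j$ is valid exactly when it is valid on $A_{j-1}$ and satisfies the constraints within $A_j$ that involve a point of $B_j$. All points of these constraints lie in $\bd(A_{j-1})\cup B_j$, and so do all points of $\bd(A_j)$. To compute $T_j$, we therefore combine each member of $T_{j-1}$ with each of the at most $n^s$ maps $B_j\to[n]$, test these constraints, and restrict the combinations that pass to $\bd(A_j)$. Duplicates are removed by sorting.
\end{proof}

\subsection{The peeling method}\label{sec:peel}

\begin{lemma}\label{lem:peel}
Consider a list of $m$ subsets of $[k]$, possibly with repetitions, each meeting at most $r$ bands. In polynomial time we can find a band order in which $A_j$ contains at least $m\bigl(\frac{j-r}{s}\bigr)^r$ of the listed sets, for all $r\le j\le s$.
\end{lemma}

\begin{proof}
We choose $B_s,B_{s-1},\dots,B_1$ in this order. When $j$ bands remain, their union is $A_j$. Let $m_j$ be the number of listed sets contained in $A_j$, and let $B_j$ be a remaining band that meets the fewest of these sets. By averaging, it meets at most $rm_j/j$ of them, so $m_{j-1}\ge m_j(j-r)/j$. Since $m_s=m$, for $j\ge r$ we get
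\[
m_j\;\ge\; m\prod_{\ell=j+1}^{s}\frac{\ell-r}{\ell}
\;=\; m\,\frac{j(j-1)\cdots(j-r+1)}{s(s-1)\cdots(s-r+1)}
\;\ge\; m\Bigl(\frac{j-r}{s}\Bigr)^r. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both neighbors by value of an inner point $i$ lie in the band of $i$, so $N[i]$ meets at most three bands. \emph{Algorithm~P} applies Lemma~\ref{lem:peel} with $r=3$ to the neighborhoods of the $m\ge k-2s$ inner points, and runs Lemma~\ref{lem:dp} on the resulting order.

For $j\ge3$ put $x=(j-3)/s\in[0,1]$. Then $|A_j|\le js=xs^2+3s\le xk+5s$. At least $mx^3\ge x^3k-2s$ points of $A_j$ have their whole neighborhood in $A_j$. As the maximum of $x-x^3$ on $[0,1]$ is $2/(3\sqrt3)<0.385$, we have
\[
|\bd(A_j)|\;\le\;(x-x^3)k+7s\;\le\;0.385k+7s .
\]
For $j<3$ the final bound holds because $|A_j|\le 2s$. By Lemma~\ref{lem:dp}, the running time is $n^{0.385k+8s+O(1)}$.
\end{proof}

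\subsection{Dynamic programming over digits}\label{sec:digits}

We now describe \emph{Algorithm~D} and prove Theorem~\ref{thm:quarter}. Let $L=\lceil\log_2 n\rceil$. For a map $f$ into $[n]$, write $f(i)-1$ in binary as $f_1(i)\cdots f_L(i)$, most significant digit first. Then $f(i)<f(i+1)$ if and only if, for some (necessarily unique) $d_i\in[L]$,
\begin{gather}
f_{d_i}(i)=0 \quad\text{and}\quad f_{d_i}(i+1)=1, \label{eq:unary}\\
f_h(i)=f_h(i+1)\quad\text{for all } h<d_i. \label{eq:prefix}
\end{gather}
The algorithm tries all $L^{k-1}$ vectors $d=(d_1,\dots,d_{k-1})$. For each, it decides whether some $f:[k]\to[n]$ satisfies all of \eqref{eq:value}, \eqref{eq:unary}, and~\eqref{eq:prefix}.

Fix $d$. Each of the two equations in \eqref{eq:unary} concerns a single point. For $h\in[L]$, cut $[k]$ between $i$ and $i+1$ whenever $d_i\le h$, and call the resulting intervals \emph{$h$-clusters}. Clusters for different $h$ count as different. The conditions \eqref{eq:prefix} say precisely that $f_h$ is constant on every $h$-cluster, for all $h$. A set $A$ \emph{splits} a cluster if the cluster has points both inside and outside $A$.

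\paragraph*{The order.}
Let $\sigma_h(i)$ be the cyclic successor of $i$ in its $h$-cluster, with $\sigma_h(i)=i$ for a singleton. Apply Lemma~\ref{lem:peel} with $r=2$ to the $kL$ sets $\{i,\sigma_h(i)\}$.

Every $h$-cluster split by $A_j$ contains a point $i\in A_j$ with $\sigma_h(i)\notin A_j$. The number of such pairs $(h,i)$ equals $L|A_j|$ minus the number of listed sets contained in $A_j$. For $j\ge2$ and $x=(j-2)/s$ we have $|A_j|\le xk+4s$. Thus $A_j$ splits at most
\[
L(xk+4s)-Lkx^2\;\le\;L(k/4+4s)
\]
clusters. For $j<2$ the final bound holds because $|A_j|\le s$.

\paragraph*{The tables.}
Call $f:A_j\to[n]$ \emph{$d$-valid} if it satisfies the constraints \eqref{eq:value} within $A_j$ and the equations in \eqref{eq:unary} that concern points of $A_j$, and if $f_h$ is constant on $C\cap A_j$ for every $h$ and every $h$-cluster $C$. The \emph{summary} of such a map records the images of the outer points of $A_j$, and this constant digit for each cluster split by $A_j$. Since $2^L<2n$, there are at most $n^{2s}(2n)^{k/4+4s}$ summaries for each $j$.

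Let $f$ be $d$-valid on $A_{j-1}$, and let $g:B_j\to[n]$. A constraint \eqref{eq:value} between $A_{j-1}$ and $B_j$ joins two outer points, and a cluster that meets both sets is split by $A_{j-1}$. Hence $g$ and the summary of $f$ determine whether $f\cup g$ is $d$-valid. If it is, they also determine its summary, because a cluster split by $A_j$ either meets $B_j$ or is split by $A_{j-1}$. As in Lemma~\ref{lem:dp}, we can therefore compute the set of summaries of $d$-valid maps on $A_j$ from that for $A_{j-1}$, trying at most $n^s$ maps $g$ for each summary. We accept if, for some $d$, the set for $A_s$ is nonempty.

The total time is at most
\[
L^{k-1}\cdot n^{3s+O(1)}\cdot(2n)^{k/4+4s}\;\le\;(2L)^k\cdot n^{k/4+O(\sqrt{k})}.
\]
Since $n\ge k$, the quantity $\log_n(2L)$ tends to zero as $k\to\infty$, uniformly in $n$. So $(2L)^k=n^{o(k)}$, which proves Theorem~\ref{thm:quarter}. \qed

\section{Concluding remarks}\label{sec:concl}

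Both algorithms can count occurrences within the same time bounds. It suffices to store with each table entry the number of maps it represents, and to add these numbers when duplicates are merged. In Algorithm~D we then sum over $d$, as every occurrence has exactly one vector~$d$.

Our bounds do not improve on that of Gaspers~\cite{Gaspers}. However, Algorithm~D splits only the indices of the text into digits, and not its values. Does treating both coordinates in this way lead to a smaller exponent with an equally elementary proof?

\end{document}
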